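\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[]{A short proof of the structure theorem for Lonely Runner spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Lonely Runner spectra record the $L^\infty$-distances from the point $(1/2,\ldots,1/2)$ to the subtori, or closed subgroups, of $(\R/\Z)^n$ of a given dimension. Giri and Kravitz proved that these spectra accumulate only from above, that their density points form the spectra of the next dimension, and that the subgroup spectra depend only on the codimension. We give a short proof of their theorem in full. One Hausdorff limit and one vertex of a polytope do most of the work. The proof uses no geometry of numbers, no volume estimates, and no induction.
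\end{abstract}

\section{Introduction}

\subsection{Lonely runners}

Write $\T:=\R/\Z$, and let $\|x\|$ be the distance from $x$ to $0$ in $\T$. The \emph{maximum loneliness} of nonzero integer speeds $v_1,\ldots,v_n$ is
$$\ML(v_1,\ldots,v_n):=\max_{t\in\R}\min_{1\leq i\leq n}\|tv_i\|.$$
According to the Lonely Runner Conjecture of Wills \cite{wills} and Cusick \cite{cusick}, it is never less than $1/(n+1)$. Kravitz \cite{kravitz} began the study of the whole set of values of $\ML$. He showed that each value for $n-1$ speeds is a limit from below of values for $n$ speeds, and he asked whether limits from above ever occur. Giri and Kravitz \cite{GK} proved that they do not, as part of a structure theorem that underlies much later work \cite{JK,cordella,YGKB,trak}. Our purpose is to give a simpler proof of that theorem.

\subsection{Spectra of subtori and subgroups}

We use the notation of \cite{GK}. All subgroups of $\T^n$ are understood to be closed, and a \emph{subtorus} is a connected subgroup. Let $\pi:\R^n\to\T^n$ be the projection, and give $\T^n$ the $L^\infty$-metric. For a point $x$ and a nonempty closed set $X$ in $\T^n$, put
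$$D(x):=\max_{1\leq i\leq n}\|x_i-1/2\| \quad\text{and}\quad D(X):=\min_{x\in X}D(x).$$
Thus $D(\pi(\R v))=1/2-\ML(v)$. We call $X$ \emph{proper} if one of its points has no zero coordinate, or equivalently if $D(X)<1/2$. The spectra in question are
\begin{align*}
\cS_k(n)&:=\{D(H): H\subseteq\T^n \text{ a proper subtorus of dimension } k\} &&(1\leq k\leq n),\\
\cS^*_k(n)&:=\{D(H): H\subseteq\T^n \text{ a proper subgroup of dimension } k\} &&(0\leq k\leq n).
\end{align*}
By convention $\cS_0^*(0):=\{0\}$, and we abbreviate $\cS(n):=\cS_1(n)$ and $\cS^*(n):=\cS_1^*(n)$. Counting each value once for every $H$ that attains it gives the multisets $\cS_{k,\mult}(n)$ and $\cS^*_{k,\mult}(n)$.

The set of accumulation points of $S\subseteq\R$ is denoted by $\acc(S)$. Such a point $d$ is \emph{upper} if $S$ meets every interval $(d,d+\varepsilon)$ and \emph{lower} if $S$ meets every interval $(d-\varepsilon,d)$. For a multiset $S$, the set $\den(S)$ of \emph{density points} consists of the accumulation points and the elements of infinite multiplicity.

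\subsection{Main result}

The following is \cite[Theorem 1.4]{GK}, divided into parts.

\begin{theorem}[Giri--Kravitz]\label{thm:main}
Let $n\geq2$, $1\leq k<n$, and $0\leq k'<n$ be integers.
\begin{enumerate}[\upshape(i)]
\item The sets $\cS_k(n)$ and $\cS^*_{k'}(n)$ have no lower accumulation points.
\item We have $\den(\cS_{k,\mult}(n))=\cS_{k+1}(n)$ and $\den(\cS^*_{k',\mult}(n))=\cS^*_{k'+1}(n)$.
\item We have $\cS^*_{k'+1}(n)=\cS^*_{k'}(n-1)=\cS^*_0(n-k'-1)$.
\item We have $\cS(n-1)\subseteq\acc(\cS(n))$.
\end{enumerate}
Consequently,
\begin{gather}
\acc(\cS_k(n))\subseteq\cS_{k+1}(n)\subseteq\cS^*_{k+1}(n)=\cS_0^*(n-k-1),\label{eq:chain1}\\
\cS(n-1)\subseteq\acc(\cS(n))\subseteq\cS_2(n)\subseteq\cS_2^*(n)=\cS^*(n-1).\label{eq:chain2}
\end{gather}
\end{theorem}

\subsection{Comparison with earlier work}

Our proof differs from that of \cite{GK} in three ways.

The main difference concerns sequences of subgroups. Giri and Kravitz show that a subsequence lies in, and becomes dense in, a single larger subgroup. They count subgroups of bounded volume using reduction theory, prove a quantitative Kronecker theorem by a tube argument and a downward induction, and then run a second downward induction \cite[Section 4 and Lemmas 6.1--6.2]{GK}. Yi, Gill, Kim, and Bu \cite{YGKB} give a version of the tube argument based on theorems of Vaaler and Minkowski. We replace all of this by Lemma~\ref{lem:limit}. Instead of building the larger subgroup one dimension at a time, we define it as the Hausdorff limit. Density is then automatic, and containment holds because the circle has no small subgroups.

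Second, Giri and Kravitz find a rational minimizer of $D$, then move along the faces of a cube and slice the subgroup to lower its dimension \cite[Lemmas 3.1--3.2]{GK}. For us, a single vertex of a polytope is both rational and on a suitable face, and the cyclic group that it generates takes the place of the slice.

Third, they produce density points from subgroups that become dense in a given one \cite[Proposition 5.1]{GK}. We use subgroups through the rational minimizer, for which the value of $D$ is exact. One such subgroup is used in their proof of \cite[Lemma 6.1]{GK}. Noticing that there are infinitely many lets one construction serve for both inclusions in (ii).

The individual ideas are classical. Compactness of spaces of subgroups goes back to Chabauty \cite{chabauty}; see Cornulier \cite{cornulier} for abelian groups. The containment in Lemma~\ref{lem:limit} is the easy torus case of the theorem of Montgomery and Zippin \cite{MZ} on neighbouring subgroups. Part (i) can also be deduced from Lawrence's theorem \cite{lawrence} on subgroups of $\T^n$ that avoid an open set, in the way that similar statements are deduced for toric singularities \cite{borisov,ambro}. Trakulthongchai \cite{trak} minimizes at vertices in his study of relative spectra. Part (iv), which \cite{GK} quotes, is due to Kravitz \cite[Theorem 6.5]{kravitz}, and we prove it with his idea of adding one fast runner. We assume none of the results just mentioned.

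\subsection{Standard facts}

The proof relies on three textbook facts.

\begin{enumerate}[(A)]
\item Every subgroup $H\subseteq\T^n$ equals $\{x\in\T^n:Ax=0\}$ for some integer matrix $A$. It has finitely many components, and its identity component $H^\circ$ is a subtorus of dimension $\dim H=n-\rank A$. The $k$-dimensional subtori are isomorphic to $\T^k$ and correspond bijectively, via $W\mapsto\pi(W)$, to the $k$-dimensional subspaces $W\subseteq\R^n$ spanned by rational vectors \cite[Chapter VII, \S1]{bourbaki}.
\item A linear function on a nonempty polytope in $\R^N$ attains its minimum at a vertex. At a vertex, some $N$ linearly independent defining constraints hold with equality \cite[Chapter 8]{schrijver}.
\item In a compact metric space, every sequence of nonempty closed sets $X_j$ has a subsequence with a \emph{Hausdorff limit} \cite[Section 7.3]{BBI}. This is a nonempty closed set $X$ such that, along the subsequence, each of $X_j$ and $X$ lies within distance $\delta_j$ of the other, where $\delta_j\to0$.
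\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:vertex} finds the rational minimizer, and Section~\ref{sec:limit} treats limits of subgroups. Section~\ref{sec:constructing} constructs density points and accumulation points. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof} and close with some remarks in Section~\ref{sec:remarks}.

\section{Minimizing at a vertex}\label{sec:vertex}

Notice that $x\in\T$ satisfies $\|x-1/2\|=d$ only if $x=\pm(1/2+d)$, and that $\|x-1/2\|$ is unchanged when $x$ is replaced by $-x$.

\begin{lemma}\label{lem:vertex}
Let $H\subseteq\T^n$ be a $k$-dimensional subgroup, and let $d:=D(H)$. Then $d$ is rational, and $H$ contains a point $q$ with rational coordinates and $D(q)=d$. If $k<n$, then $q$ can be chosen with at least $k+1$ coordinates equal to $\pm(1/2+d)$.
\end{lemma}

\begin{proof}
Write $H=\{x:Ax=0\}$ as in (A). Choose $z\in[0,1]^n$ with $\pi(z)\in H$ and $D(\pi(z))=d$. Then $Az$ is an integer vector, so the polytope
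$$P:=\{(y,t)\in\R^n\times\R:\ Ay=Az,\ \ t\leq1,\ \ -t\leq y_i-1/2\leq t\text{ for all }i\}$$
is defined by constraints with rational coefficients. It contains $(z,d)$. Every $(y,t)\in P$ has $\pi(y)\in H$ and hence $d\leq D(\pi(y))\leq t$. So the minimum of $t$ on $P$ is $d$, and by (B) it is attained at a vertex $(y,d)$. Put $q:=\pi(y)$, so that $q\in H$ and $D(q)=d$.

The vertex is the unique solution of $n+1$ independent constraints taken as equations, so it is rational. At most $\rank A=n-k$ of these come from $Ay=Az$, and $t\leq1$ is not among them. Thus at least $k+1$ have the form $y_i-1/2=\pm t$. If $d>0$, these involve distinct indices $i$. If $d=0$, then all $n$ coordinates of $q$ equal $1/2$.
\end{proof}

The repeated coordinates of $q$ explain why only the codimension matters.

\begin{lemma}\label{lem:codim}
For $0\leq k\leq n$, we have $\cS_k^*(n)=\cS_0^*(n-k)$.
\end{lemma}

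\begin{proof}
Both sides are $\{0\}$ when $k=n$, so let $k<n$. If $G\subseteq\T^{n-k}$ is a finite subgroup, then $G\times\T^k$ has dimension $k$ and $D(G\times\T^k)=D(G)$. This gives the inclusion $\supseteq$.

Conversely, let $H\subseteq\T^n$ be a proper $k$-dimensional subgroup, and take $q$ from Lemma~\ref{lem:vertex}. The group $\Z q$ is finite, and $D(\Z q)=D(H)$ because $q\in\Z q\subseteq H$. After permuting coordinates, we may assume that $q_1,\ldots,q_{k+1}$ agree up to sign. The same is then true of the first $k+1$ coordinates of each $x\in\Z q$, so deleting the first $k$ coordinates does not change $D(x)$. The image of $\Z q$ in $\T^{n-k}$ is therefore a finite subgroup with $D$-value $D(H)$.
\end{proof}

\section{Limits of subgroups}\label{sec:limit}

The next lemma is our substitute for the quantitative Kronecker theorem.

\begin{lemma}\label{lem:limit}
Let $H_1,H_2,\ldots$ be distinct $k$-dimensional subgroups of $\T^n$. After passing to a subsequence, there is a subgroup $H$ with $\dim H>k$ such that $H_j\subseteq H$ for all $j$ and $D(H_j)\to D(H)$. If the $H_j$ are subtori, then so is $H$.
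\end{lemma}

\begin{proof}
By (C), we may assume that the $H_j$ have a Hausdorff limit $H$. Then $|D(H_j)-D(H)|\leq\delta_j\to0$. Any $x,y\in H$ are limits of points $x_j,y_j\in H_j$, so $x-y=\lim(x_j-y_j)\in H$. Hence $H$ is a subgroup, say $H=\{x:Ax=0\}$.

Let $a$ be a row of $A$. The homomorphism $x\mapsto a\cdot x$ is uniformly continuous and vanishes on $H$. For large $j$, it therefore maps $H_j$ onto a group contained in $\{s\in\T:\|s\|<1/4\}$. Such a group is trivial, because $\|2s\|=2\|s\|$ on this arc, so that repeated doubling carries any nonzero element out of it. As $A$ has finitely many rows, $H_j\subseteq H$ for all large $j$. Discard the other terms.

If $\dim H=k$, then each $H_j$ contains $H^\circ$ and is a union of components of $H$. There are only finitely many such unions, so $\dim H>k$. Finally, if the $H_j$ are connected, then they lie in $H^\circ$, and so does their limit $H$.
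\end{proof}

\section{Constructing density points and accumulation points}\label{sec:constructing}

To lower the dimension of a subgroup without changing its $D$-value, it is enough to keep the point $q$. There are infinitely many ways to do so.

\begin{proposition}\label{prop:down}
Let $H\subseteq\T^n$ be a proper subgroup of dimension $m>k\geq0$. Then $H$ contains infinitely many $k$-dimensional subgroups $K$ with $D(K)=D(H)$. If $H$ is a subtorus and $k\geq1$, then infinitely many of them are subtori.
\end{proposition}

\begin{proof}
Take $q$ from Lemma~\ref{lem:vertex}. Every subgroup $K$ with $q\in K\subseteq H$ has $D(K)=D(H)$.

For the first statement, fix a $k$-dimensional subtorus $T\subseteq H^\circ$, and let
$$K_j:=T+\{x\in H:jx=0\},$$
where $j$ runs over the positive multiples of the order of $q$. Each $K_j$ is a $k$-dimensional subgroup of $H$ containing $q$. The equation $jx=0$ has $j^m$ solutions in $H^\circ$ and $j^k$ in $T$, so $K_j$ has at least $j^{m-k}$ components. Hence infinitely many of the $K_j$ are distinct.

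For the second statement, write $H=\pi(W)$ and $q=\pi(w_1)$ with $w_1\in W$. The vector $w_1$ is rational, and it is nonzero because $D(q)<1/2$. Extend it to a basis of $W$ by integer vectors $w_2,\ldots,w_m$. The subspaces
$$W_j:=\langle w_1+jw_m,\,w_2,\ldots,w_k\rangle_\R\qquad(j\geq1)$$
are distinct, rational, and $k$-dimensional. Each subtorus $\pi(W_j)\subseteq H$ contains $\pi(w_1+jw_m)=q$.
\end{proof}

For a genuine accumulation point, we must instead avoid every minimizer. Following Kravitz, we add a fast runner who is at the origin whenever the other runners are optimally placed.

\begin{proposition}\label{prop:fast}
For $n\geq2$, we have $\cS(n-1)\subseteq\acc(\cS(n))$.
\end{proposition}

\begin{proof}
Let $d\in\cS(n-1)$, so that $d=D(\pi(\R v))<1/2$ for some $v\in\Z^{n-1}$ with nonzero entries. By Lemma~\ref{lem:vertex}, there is a positive integer $b$ with $b(1/2+d)\in\Z$. For each positive multiple $N$ of $bv_1\cdots v_{n-1}$, consider the $1$-dimensional subtorus $T_N:=\pi(\R(v,N))\subseteq\T^n$. We claim that
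\begin{equation}\label{eq:squeeze}
d<D(T_N)\leq d+\frac{\max_i|v_i|}{2N}.
\end{equation}
This suffices, since it shows that $T_N$ is proper for large $N$ and that $D(T_N)\to d$ from above.

At every time $t$, either $D(\pi(tv))>d$ or $D(\pi(tv))=d$. In the second case, $tv_i\equiv\pm(1/2+d)\pmod 1$ for some $i$. Then $tbv_i\in\Z$, so $tN\in\Z$ and $\|tN-1/2\|=1/2>d$. Thus $D>d$ at every point of the compact set $T_N$, which proves the first inequality in \eqref{eq:squeeze}. For the second, start from a time $t$ with $D(\pi(tv))=d$ and increase it by $1/(2N)$. The last coordinate moves from $0$ to $1/2$, and the $i$-th coordinate moves by at most $|v_i|/(2N)$.
\end{proof}

\section{Assembling the proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (iii) follows from Lemma~\ref{lem:codim}, and part (iv) is Proposition~\ref{prop:fast}.

We prove (i) and (ii) for subtori and subgroups at once. Either let $\cF$ be the family of proper subtori of $\T^n$ and put $\ell:=k$, or let $\cF$ be the family of proper subgroups and put $\ell:=k'$. Write $\cF_m$ for the set of $m$-dimensional members of $\cF$.

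Let $d$ be a density point of the multiset of $D$-values on $\cF_\ell$, and take any sequence of distinct $H_j\in\cF_\ell$ with $D(H_j)\to d$. Lemma~\ref{lem:limit} gives a subgroup $H$ with $\dim H>\ell$ such that, along a subsequence,
$$d=D(H)\leq D(H_j)<1/2.$$
In particular, the $D(H_j)$ cannot all be less than $d$, which proves (i). Moreover, $H$ is proper, and it is connected if the $H_j$ are, so $H\in\cF$. If $\dim H>\ell+1$, then Proposition~\ref{prop:down} lets us replace $H$ by a member of $\cF_{\ell+1}$ with the same $D$-value. Hence $d$ is attained on $\cF_{\ell+1}$. Conversely, by the same proposition, every value attained on $\cF_{\ell+1}$ is attained infinitely often on $\cF_\ell$. This proves (ii).

Finally, accumulation points are density points and subtori are subgroups, so (ii) and (iii) give \eqref{eq:chain1}. Taking $k=1$ and using (iii) and (iv) gives \eqref{eq:chain2}.
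\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{enumerate}
\item The proof gives two small refinements. Every density point in Theorem~\ref{thm:main}(ii) has infinite multiplicity. Also, for $k<n$, every element of $\cS_k^*(n)$ is the $D$-value of a finite \emph{cyclic} subgroup of $\T^{n-k}$.
\item Lemma~\ref{lem:limit} gives no rate of convergence. Theorem~\ref{thm:main} needs none, but our argument does not recover the explicit bounds on speeds that volume estimates provide in \cite[Section 7]{GK} and \cite{YGKB}.
\item Giri and Kravitz conjecture that $\acc(\cS(n))=\cS(n-1)$ for all $n\geq2$ \cite[Conjecture 1.5]{GK}, and the case $n=4$ is proved in \cite{YGKB}. Our method does not address this, since Lemma~\ref{lem:codim} gives up connectedness in passing to $\Z q$.
\end{enumerate}

\end{document}
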